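\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\shfF}{\mathscr{F}}
\newcommand{\shfM}{\mathscr{M}}
\newcommand{\shfQ}{\mathscr{Q}}
\newcommand{\shfS}{\mathscr{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\KT}{K^T_\circ}
\newcommand{\opk}{\mathrm{op}K_T^\circ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PExp}{PExp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
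\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Operational $K$-theory without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Payne proved that equivariant operational $K$-classes on a toric variety correspond to integral piecewise exponential functions on its fan. We give a short proof, for every fan and every field, by writing down the operator attached to such a function. It is an integer combination of underived tensor products with sheaves of Weil divisors. The proof uses no higher $K$-theory and no descent theorem, and it does not assume the smooth case.

Two further short arguments, independent of the first, prove their duality theorem for complete linear varieties and their theorem on perfect complexes on toric threefolds.
\end{abstract}

\maketitle

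\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle on a scheme $X$ acts by tensor product on the Grothendieck group of coherent sheaves of every scheme over $X$. Following the bivariant formalism of Fulton and MacPherson \cite{FM}, Anderson and Payne \cite{AP} introduced the ring of all operators that commute, as these do, with proper pushforward and Gysin maps. When a split torus $T$ acts on $X$, the equivariant version of this ring is written $\opk(X)$.

The theorem that motivated their work computes this ring for the toric variety $X$ of a fan $\Delta$. Let $M$ be the character lattice of the dense torus $T$, so that $R(T)=\ZZ[M]$, and put $M_\sigma=M/(\sigma^\perp\cap M)$. Since exponentials of distinct linear functions are linearly independent, the ring of \define{integral piecewise exponential functions} on $\Delta$ can be written
\[
 \PExp(\Delta)=\Big\{(f_\sigma)\in\prod_{\sigma\in\Delta}\ZZ[M_\sigma]\ \Big|\ f_\sigma\mapsto f_\tau\text{ for each face $\tau$ of $\sigma$}\Big\}.
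\]
The equivariant Grothendieck group of the orbit $O_\sigma$ is $\ZZ[M_\sigma]$, so an operator $c$ determines elements $\rho_\sigma(c)=c[\OO_{O_\sigma}]$ of these rings.

\begin{theorem}[{\cite[Theorem~1.6]{AP}}]\label{t:main}
For every fan $\Delta$ and over every field, $\rho=(\rho_\sigma)$ is an isomorphism of $R(T)$-algebras from $\opk(X)$ to $\PExp(\Delta)$.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. The proof in \cite{AP} starts from the smooth case \cite{BV,VV} and descends along a sequence of blowups, as in the Chow analogue \cite{Pa1}. The descent step is a version of Kimura's exact sequence \cite{Ki}. This rests on an equivariant extension of Gillet's theorem \cite{Gi}, proved with higher $K$-theory of simplicial schemes. Later work on other varieties and other theories also proceeds by descent \cite{GK,Go,An,AGP}, and we know of no earlier proof that avoids it.

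We replace descent by a formula for the inverse of $\rho$. Let $v_1,\dots,v_n$ be the primitive generators of the rays, and $D_1,\dots,D_n$ the corresponding divisors. For $a\in\ZZ^n$ put $D_a=\sum a_iD_i$. We identify a cone with the set of indices of its rays. For $\alpha$ in $A=\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$, let $\alpha|_\sigma$ be the result of setting $x_i=1$ for all $i\notin\sigma$. Define
\[
 \lambda_\sigma\colon\ZZ[M_\sigma]\to A,\qquad \ee^u\mapsto\prod_{i\in\sigma}x_i^{\langle u,v_i\rangle},
\]
and call $\alpha$ a \define{lift} of $f\in\PExp(\Delta)$ if $\alpha|_\sigma=\lambda_\sigma(f_\sigma)$ for every $\sigma\in\Delta$.

\begin{theorem}\label{t:formula}
Every $f\in\PExp(\Delta)$ has a lift. If $\sum m_ax^a$ is one, then the rule
\begin{equation}\label{e:formula}
 c_f[\shfF]=\sum_a m_a\,\big[\shfF\otimes_{\OO_Y}g^*\OO_X(D_a)\big],
\end{equation}
for $g\colon Y\to X$ and $\shfF$ an equivariant coherent sheaf on $Y$, defines a class $c_f\in\opk(X)$. On each orbit $O_\sigma$, it acts as multiplication by $f_\sigma$.
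\end{theorem}

\noindent Nothing in \eqref{e:formula} is derived, and the separate terms need not be additive in $\shfF$. The point is that their sum is additive. This comes from Proposition~\ref{p:key}, whose proof consists of one filtration and a Koszul complex. The same proposition gives the bivariant axioms. What then remains of Theorem~\ref{t:main} is the easier half, injectivity, for which we use a toric resolution and the right exact localization sequence.

The graded modules in the proof are those of Cox's construction \cite{Cox}. For smooth fans, \eqref{e:formula} is the familiar expression of a class in terms of line bundles, and the existence of lifts is part of the Stanley--Reisner presentation \cite[Theorem~6.4]{VV}; see \cite{CCKR} for a combinatorial treatment. For singular fans, Edidin and More \cite{EM} identify the Chow ring of the Cox stack with a Stanley--Reisner ring, and Edidin and Richey \cite{ER} study operational classes by pulling them back to a stack. Formula \eqref{e:formula} goes in the opposite direction, and appears to be new.

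\subsection*{Linear varieties and toric threefolds}
The last two sections give short proofs of two other principal results of \cite{AP}. Neither is needed for Theorem~\ref{t:main}. The \define{$T$-linear varieties} are built inductively from affine spaces, by which we mean representations of $T$. One may remove a closed $T$-linear subvariety from an affine space, and one may form any variety with a finite stratification by $T$-linear varieties. For trivial $T$, these are Totaro's linear varieties \cite{To}. Write $p$ for the map from $X$ to a point.

\begin{theorem}[{\cite[Theorems~1.3 and 6.1]{AP}}]\label{t:duality}
If $X$ is complete and $T$-linear, then $c\mapsto p_*\circ c$ is an isomorphism $\opk(X)\to\Hom_{R(T)}(\KT(X),R(T))$.
\end{theorem}

\noindent The content here is a K\"unneth formula, which is obtained in \cite{AP} from smash products of $K$-theory spectra; compare \cite{Jo}. We obtain it by gluing an affine space onto $X$, and the only input from higher $K$-theory is localization and homotopy invariance for $K_1$.

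\begin{theorem}[{\cite[Theorem~1.4]{AP}}]\label{t:threefold}
Let $X$ be a complete toric threefold over an algebraically closed field. Every homomorphism $K_\circ(X)\to\ZZ$ has the form $\xi\mapsto p_*(P\cdot\xi)$, for some $P$ in the Grothendieck group $K^\circ(X)$ of perfect complexes.
\end{theorem}

\noindent The original proof goes through homotopy $K$-theory and \emph{cdh}-descent. We build $P$ from line bundles, rational curves, and a point.

\begin{example}
Take $X=\PP(1,1,2)$, with $v_1=(1,0)$, $v_2=(0,1)$, and $v_3=(-1,-2)$. The three basis elements of $\PExp(\Delta)$ drawn in \cite[Example~1.7]{AP} have lifts
\[
 x_2,\qquad x_1(1-x_2),\qquad (1-x_1)(1-x_2).
\]
The second therefore acts by
\[
 [\shfF]\mapsto[\shfF\otimes g^*\OO_X(D_1)]-[\shfF\otimes g^*\OO_X(D_1+D_2)].
\]
Neither divisor is Cartier, and the two failures of exactness cancel.
\end{example}

\section{Background on operational $K$-theory}\label{s:background}

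Fix a field $k$ and a split torus $T$. Unless we say otherwise, schemes are separated $T$-schemes of finite type over $k$, and maps and sheaves are equivariant.

\subsection{Grothendieck groups}
Let $\KT(Y)$ be the Grothendieck group of coherent sheaves on $Y$. It is a module over $R(T)$, in which $\ee^u$ is the class of the representation of weight $u$. Proper pushforward is given by $h_*[\shfF]=\sum(-1)^i[R^ih_*\shfF]$, and commutes with flat base change. For an invariant closed subscheme $Z\subseteq Y$, the localization sequence
\begin{equation}\label{e:loc}
 \KT(Z)\to\KT(Y)\to\KT(Y\setminus Z)\to0
\end{equation}
is exact. These standard facts can be found in \cite{Th} and \cite[Ch.~5]{CG}.

\subsection{Operational classes}
Suppose $h\colon Z'\to Z$ is flat or a regular embedding. For any $Y\to Z$, the Gysin map $h^!\colon\KT(Y)\to\KT(Y\times_ZZ')$ is
\[
 h^![\shfF]=\sum(-1)^i[\Tor_i^Z(\OO_{Z'},\shfF)].
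\]

\begin{definition}[{\cite[Definition~4.1]{AP}}]
A class $c\in\opk(X)$ assigns to each $g\colon Y\to X$ an endomorphism of the group $\KT(Y)$, also written $c$, so that
\begin{enumerate}
\item[(A1)] $c\circ h_*=h_*\circ c$ for all proper maps $h$ of schemes over $X$;
\item[(A2)] $c\circ h^!=h^!\circ c$ for all Gysin maps as above, with $Y$ a scheme over $X$.
\end{enumerate}
Classes are multiplied by composition.
\end{definition}

We need only two general facts. The second is proved by the usual graph argument, as in \cite[\S17.4]{Fu2}.

\begin{lemma}\label{l:finite}
The group $\KT(Y)$ is generated by the classes $h_*[\OO_{Y'}]$, for finite maps $h\colon Y'\to Y$.
\end{lemma}

\begin{proof}
If $Y'=\Spec(\OO_Y\oplus\shfF)$, with $\shfF$ an ideal of square zero, then $[\shfF]=h_*[\OO_{Y'}]-[\OO_Y]$.
\end{proof}

\begin{lemma}\label{l:smooth}
If $X$ is smooth and $c\in\opk(X)$ satisfies $c[\OO_X]=0$, then $c=0$.
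\end{lemma}

\begin{proof}
Any $g\colon Y\to X$ factors as the graph $Y\to X\times Y$ followed by the flat projection to $X$. The graph is a section of a smooth map, hence a regular embedding. Applying (A2) twice gives $c[\OO_Y]=0$. Now use Lemma~\ref{l:finite} and (A1).
\end{proof}

\subsection{Toric varieties}
We follow the notation of \cite{Fu1}. The fan $\Delta$ lies in $N_\RR$, where $N$ is dual to $M$. A cone $\sigma$ has an affine chart $U_\sigma$, an orbit $O_\sigma\subseteq U_\sigma$, and an orbit closure $V(\sigma)$. Sheaves on $O_\sigma$ are representations of its stabilizer, so $\KT(O_\sigma)=\ZZ[M_\sigma]$, generated over $R(T)$ by the structure sheaf. The torus acts on functions by $(t\cdot\psi)(x)=\psi(t^{-1}x)$, so the character $\chi^{-u}$ has weight $u$. Ordering the orbits by dimension, we fix reduced closed subschemes
\begin{equation}\label{e:filtration}
 \emptyset=X_0\subset X_1\subset\dots\subset X_r=X
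\end{equation}
such that each $X_j\setminus X_{j-1}$ is an orbit.

\section{Operators from Weil divisors}\label{s:formula}

In this section we prove Theorem~\ref{t:formula}.

\subsection{Laurent polynomials}
Tensoring together the decompositions $\ZZ[x_i^{\pm1}]=\ZZ\oplus(1-x_i)\ZZ[x_i^{\pm1}]$ gives
\[
 A=\bigoplus_{I\subseteq\{1,\dots,n\}}A_I,\qquad A_I=\ZZ[x_i^{\pm1}: i\in I]\cdot\prod_{i\in I}(1-x_i).
\]
In terms of the components $\alpha_I$ of an element $\alpha$, we have
\begin{equation}\label{e:restrict}
 \alpha|_\sigma=\sum_{I\subseteq\sigma}\alpha_I.
\end{equation}

\begin{lemma}\label{l:lift}
Every $f\in\PExp(\Delta)$ has a lift.
\end{lemma}

\begin{proof}
For a face $\tau$ of $\sigma$ we have $\lambda_\sigma(f_\sigma)|_\tau=\lambda_\tau(f_\tau)$. Two cones containing $I$ meet in a common face containing $I$, so by \eqref{e:restrict} the $I$-component of $\lambda_\sigma(f_\sigma)$ is the same for all $\sigma\supseteq I$. Call it $\alpha_I$, and put $\alpha_I=0$ if no cone contains $I$. Then $\sum\alpha_I$ is a lift.
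\end{proof}

\subsection{Cox modules}
Multiplication of rational functions makes
\[
 \shfS=\bigoplus_{a\in\ZZ^n}\OO_X(D_a)
\]
a graded $\OO_X$-algebra, with $\shfS_0=\OO_X$. Let $s_i$ be the invariant section $1$ of $\OO_X(D_i)$; its degree is the basis vector $e_i$. For $u\in M$, let $\theta^u$ be the function $\chi^{-u}$, placed in degree $a(u)=(\langle u,v_i\rangle)_i$. It is a global unit of $\shfS$, of weight $u$.

The sections of $\OO_X(D_a)$ on $U_\sigma$ have a basis consisting of the $\chi^u$ with $a_i+\langle u,v_i\rangle\geq0$ for all $i\in\sigma$. The function $\chi^u$ in degree $a$ equals $\theta^{-u}s^{a+a(u)}$, so
\begin{equation}\label{e:cox}
 \Gamma(U_\sigma,\shfS)=k[\theta^u:u\in M][s_1,\dots,s_n][s_i^{-1}:i\notin\sigma].
\end{equation}
In particular $\shfS$ is an algebra of finite type.

Given $g\colon Y\to X$, a \define{Cox module} on $Y$ will mean an equivariant, quasi-coherent, $\ZZ^n$-graded $g^*\shfS$-module $\shfM$ of finite type. An example is $\shfF\otimes g^*\shfS$, for $\shfF$ coherent. Since $g^*\shfS$ is locally noetherian, graded equivariant quasi-coherent submodules and quotients of Cox modules are Cox modules. Each graded piece $\shfM_a$ is coherent, being locally a quotient of a finite sum of sheaves $g^*\shfS_b$. For $\beta=\sum m_ax^a\in A$, we set
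\[
 \beta(\shfM)=\sum m_a[\shfM_a]\in\KT(Y).
\]
This is linear in $\beta$ and additive on exact sequences of Cox modules. We say that a sheaf or a section is \emph{supported over} $W\subseteq X$ if its support lies in $g^{-1}(W)$.

\begin{lemma}\label{l:koszul}
Let $\Sigma$ be a set of cones. If $\shfM$ is supported over $\bigcup_{\sigma\in\Sigma}U_\sigma$, and $\beta|_\sigma=0$ for all $\sigma\in\Sigma$, then $\beta(\shfM)=0$.
\end{lemma}

\begin{proof}
By \eqref{e:restrict}, $\beta_I=0$ whenever $I$ lies in a cone of $\Sigma$. So we may assume $\beta=x^a\prod_{i\in I}(1-x_i)$, where $I$ lies in no cone of $\Sigma$. Then $\beta(\shfM)$ is the alternating sum of the terms of
\[
 0\to\shfM_a\to\bigoplus_{i\in I}\shfM_{a+e_i}\to\dots\to\shfM_{a+\sum_{i\in I}e_i}\to0,
\]
a graded piece of the Koszul complex of $(s_i)_{i\in I}$ on $\shfM$. Over each $U_\sigma$ with $\sigma\in\Sigma$, one of these $s_i$ is a unit by \eqref{e:cox}, so the complex is exact there. At all other points its stalks are zero.
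\end{proof}

\begin{proposition}\label{p:key}
If $\alpha$ is a lift of a piecewise exponential function $f$, then for every Cox module $\shfM$,
\[
 \alpha(\shfM)=\alpha(\shfM_0\otimes g^*\shfS).
\]
\end{proposition}

\begin{proof}
The kernel and cokernel of $\shfM_0\otimes g^*\shfS\to\shfM$ vanish in degree zero. It therefore suffices to show that $\shfM_0=0$ implies $\alpha(\shfM)=0$.

Filter $\shfM$ by the submodules $\shfM^j$ of sections supported over the closed sets $X_j$ of \eqref{e:filtration}. Fix $j$, and write $\shfQ=\shfM^j/\shfM^{j-1}$ and $O_\tau=X_j\setminus X_{j-1}$. We will show $\alpha(\shfQ)=0$. By construction, $\shfQ_0=0$, and
\begin{equation}\label{e:pure}
 \text{a local section of $\shfQ$ whose germs over $O_\tau$ all vanish is zero.}
\end{equation}
In particular, $\shfQ$ is supported over $V(\tau)$, which lies in $\bigcup_{\sigma\supseteq\tau}U_\sigma$.

Let $L\subseteq\ZZ^n$ be the set of $a$ for which there is some $u\in M$ with $a_i=\langle u,v_i\rangle$ for all $i\in\tau$. For such $a$ and $u$, the section $\theta^us^{a-a(u)}$ is a unit of degree $a$ on $U_\tau$. Thus $\shfQ_a\cong\shfQ_0=0$ over $U_\tau$, and \eqref{e:pure} gives $\shfQ_a=0$ everywhere. Hence $\alpha(\shfQ)=\beta(\shfQ)$, where $\beta$ is obtained from $\alpha$ by deleting all monomials with exponent in $L$.

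Now let $\sigma\supseteq\tau$. Membership in $L$ depends only on the coordinates indexed by $\tau$, so $\beta|_\sigma$ is obtained from $\alpha|_\sigma$ by the same deletion. But every exponent occurring in $\alpha|_\sigma=\lambda_\sigma(f_\sigma)$ lies in $L$. So $\beta|_\sigma=0$, and Lemma~\ref{l:koszul} gives $\beta(\shfQ)=0$.
\end{proof}

\subsection{The bivariant axioms}
It remains to apply the proposition to a few naturally occurring Cox modules.

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Lifts exist by Lemma~\ref{l:lift}. Let $\alpha$ be one, and write $c(\shfF)=\alpha(\shfF\otimes g^*\shfS)$ for the right side of \eqref{e:formula}. Proposition~\ref{p:key} says that
\begin{equation}\label{e:any}
 c(\shfM_0)=\alpha(\shfM)\quad\text{for every Cox module $\shfM$.}
\end{equation}

If $0\to\shfF'\to\shfF\to\shfF''\to0$ is exact, the kernel of the surjection $\shfF\otimes g^*\shfS\to\shfF''\otimes g^*\shfS$ is a Cox module with degree zero part $\shfF'$. By \eqref{e:any}, $c(\shfF)=c(\shfF')+c(\shfF'')$. So $c$ defines an endomorphism of $\KT(Y)$, which is visibly $R(T)$-linear.

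We check (A1) and (A2) together. Let $\Phi_i$ be the functor $R^ih_*$ in the first case, and $\Tor_i^Z(\OO_{Z'},-)$ in the second. If $\shfM$ is a Cox module, then $\Phi_i\shfM=\bigoplus_a\Phi_i(\shfM_a)$ is naturally an equivariant graded module over the pullback of $\shfS$. It is also of finite type. For a proper map $h\colon Y'\to Y$, this is the coherence of higher direct images under the proper map $\Spec h^*g^*\shfS\to\Spec g^*\shfS$. For flat pullback it is clear. For a regular embedding, compute $\Tor$ locally from a resolution of $\OO_{Z'}$ by free $\OO_Z$-modules of finite rank. So each $\Phi_i\shfM$ is a Cox module, and \eqref{e:any} gives
\[
 \sum_i(-1)^i\,c(\Phi_i\shfM_0)=\sum_i(-1)^i\,\alpha(\Phi_i\shfM).
\]
In the first case, the left side is $c\,h_*[\shfM_0]$ and the right side is $h_*\alpha(\shfM)=h_*c[\shfM_0]$. In the second, the same holds with $h^!$ for $h_*$. Every coherent sheaf occurs as some $\shfM_0$, so both axioms hold.

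Finally, suppose $g$ maps $Y$ into $U_\sigma$, and let $\sum b_u\ee^u\in R(T)$ represent $f_\sigma$. The polynomial $\alpha'=\sum b_ux^{a(u)}$ satisfies $\alpha'|_\sigma=\alpha|_\sigma$, so by Lemma~\ref{l:koszul} we may compute $c$ on $Y$ using $\alpha'$. Since $\shfS_{a(u)}$ is free on the generator $\theta^u$ of weight $u$, we get $c[\shfF]=\sum b_u\ee^u[\shfF]$. For $Y=O_\sigma$, this is multiplication by $f_\sigma$.
\end{proof}

\section{Restriction to torus orbits}\label{s:proof}

To deduce Theorem~\ref{t:main}, we show that $\rho$ lands in $\PExp(\Delta)$ and is injective. Lemma~\ref{l:ab} is the Euler class argument of Atiyah and Bott \cite[\S13]{AB}. Lemma~\ref{l:onto} is the elementary part of the theory of envelopes; compare \cite[Lemma~1]{Pa1} and \cite[Lemma~5.2]{AP}.

\begin{lemma}\label{l:compatible}
For every $c\in\opk(X)$, the tuple $\rho(c)$ lies in $\PExp(\Delta)$.
\end{lemma}

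\begin{proof}
It is enough to compare a cone $\sigma$ with a facet $\tau$. The variety $W=V(\tau)\cap U_\sigma=O_\tau\cup O_\sigma$ is the product of a torus and an affine line, and $O_\sigma$ is the divisor of a character $\chi^w$ on it. So $[\OO_{O_\sigma}]=(1-\ee^{-w})[\OO_W]$, and \eqref{e:loc} shows that $[\OO_W]$ generates $\KT(W)$ over $R(T)$. Write $c[\OO_W]=b\,[\OO_W]$ with $b\in R(T)$. By (A2) for the inclusions of the two orbits, $\rho_\sigma(c)$ and $\rho_\tau(c)$ are both images of $b$.
\end{proof}

\begin{lemma}\label{l:ab}
If $X$ is a smooth toric variety and $\rho(c)=0$, then $c=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a maximal cone, and $\iota\colon O_\sigma\to X$ the closed embedding. By induction on the number of cones, $c$ vanishes on $X\setminus O_\sigma$, which is toric or empty. By (A2) and \eqref{e:loc}, $c[\OO_X]=\iota_*\eta$ for some $\eta\in\ZZ[M_\sigma]$. In $U_\sigma$, the orbit is cut out by a regular sequence $\chi^{u_1},\dots,\chi^{u_d}$, where the $u_i$ give a basis of $M_\sigma$. Its Koszul resolution yields
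\[
 0=\rho_\sigma(c)=\iota^!\iota_*\eta=\eta\prod_{i=1}^d(1-\ee^{-u_i}).
\]
As $\ZZ[M_\sigma]$ is a domain, $\eta=0$, and Lemma~\ref{l:smooth} applies.
\end{proof}

Any fan $\Delta$ has a smooth subdivision $\Delta'$ \cite[\S2.6]{Fu1}. Let $\pi\colon X'\to X$ be the resulting proper map.

\begin{lemma}\label{l:onto}
For every $Y\to X$, pushforward $\KT(Y\times_XX')\to\KT(Y)$ is surjective.
\end{lemma}

\begin{proof}
Each $\tau\in\Delta$ contains a cone $\tau'\in\Delta'$ of the same dimension, and $O_{\tau'}\to O_\tau$ is an isomorphism. So $\pi$ has a section over each orbit. We prove the lemma for $Y_j=Y\times_XX_j$, by induction on $j$. Given $\xi\in\KT(Y_j)$, restrict it to $Y_j\setminus Y_{j-1}$, push it forward along the section, and use \eqref{e:loc} to extend the result to a class $\xi'$ on $Y_j\times_XX'$. Then $\xi-\pi_*\xi'$ restricts to zero on $Y_j\setminus Y_{j-1}$, so it comes from $Y_{j-1}$.
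\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:compatible} and Theorem~\ref{t:formula}, the additive map $\rho$ has image $\PExp(\Delta)$. Suppose $\rho(c)=0$. Each orbit of $X'$ maps flatly onto an orbit of $X$, so $c$ kills its structure sheaf, by (A2). By Lemma~\ref{l:ab}, $c$ acts as zero on every scheme over $X'$. Then Lemma~\ref{l:onto} and (A1) give $c=0$.

Thus $\rho$ is bijective, with inverse $f\mapsto c_f$. Since $c_f$ acts on $\KT(O_\sigma)$ as multiplication by $f_\sigma$, the map $\rho$ respects products and the action of $R(T)$.
\end{proof}

\section{Gluing and duality for $T$-linear varieties}\label{s:duality}

For the next lemma and proposition, the scheme $X$ is allowed to be non-separated. Say that $X$ is \define{K\"unneth} if the external product
\[
 \KT(X)\otimes_{R(T)}\KT(Y)\to\KT(X\times Y),\qquad\xi\otimes\eta\mapsto\xi\boxtimes\eta,
\]
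is bijective for all $Y$. This depends only on $X_{\mathrm{red}}$.

We use two standard theorems on the higher $K$-groups of equivariant coherent sheaves. First, for a representation $V$, flat pullback $K_i^T(Y)\to K_i^T(V\times Y)$ is an isomorphism \cite[Theorem~4.1]{Th}. Second, \eqref{e:loc} continues to the left as an exact sequence
\[
 K_1^T(Y)\to K_1^T(Y\setminus Z)\to\KT(Z)\to\KT(Y)
\]
\cite[Theorem~2.7]{Th}. The localization sequence does not require separatedness. It follows from Quillen's localization and d\'evissage theorems for abelian categories \cite[\S5]{Qu}, once every equivariant quasi-coherent sheaf is the union of its equivariant coherent subsheaves. That holds on any $T$-scheme of finite type, by \cite[Proposition~15.4]{LMB}.

\begin{lemma}\label{l:chase}
Let $Z\subseteq X$ be an invariant closed subscheme with complement $U$, and suppose $Z$ is K\"unneth.
\begin{enumerate}
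\item If $X$ is K\"unneth, then so is $U$.
\item If $U$ is a representation, then $X$ is K\"unneth.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\KT(Y)$. With tensor products over $R(T)$, we have a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
 \KT(Z)\otimes B&\to&\KT(X)\otimes B&\to&\KT(U)\otimes B&\to&0\\
 \downarrow&&\downarrow&&\downarrow\\
 \KT(Z\times Y)&\to&\KT(X\times Y)&\to&\KT(U\times Y)&\to&0.
\end{array}
\]
This gives (1). In (2), the right vertical map is bijective by homotopy invariance. Moreover, the isomorphism $K_1^T(Y)\to K_1^T(U\times Y)$ factors through $K_1^T(X\times Y)$. So $K_1^T(X\times Y)\to K_1^T(U\times Y)$ is onto, and the first map in the bottom row is injective. A diagram chase shows that the middle vertical map is bijective.
\end{proof}

Part (2) is the usual argument for attaching a cell \cite[\S5.5]{CG}. By allowing non-separated schemes, we can apply it to all linear varieties.

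\begin{proposition}\label{p:kunneth}
Let $U$ be a $T$-linear variety. If $X$ contains $U$ as an invariant open subscheme and $Z=X\setminus U$ is K\"unneth, then $X$ is K\"unneth. In particular, $U$ is K\"unneth.
\end{proposition}

\begin{proof}
We use induction on the construction of $U$. For a representation, this is Lemma~\ref{l:chase}(2).

Suppose $U=V\setminus W$, where $V$ is a representation and $W$ is closed and $T$-linear, hence K\"unneth by induction. Glue $X$ and $V$ along their common open subscheme $U$, to obtain a $T$-scheme $\widehat X$ with
\[
 \widehat X\setminus V=Z\qquad\text{and}\qquad\widehat X\setminus X=W.
\]
By the first equality and Lemma~\ref{l:chase}(2), $\widehat X$ is K\"unneth. By the second and Lemma~\ref{l:chase}(1), so is $X$.

If $U$ is stratified by $T$-linear varieties, adjoin the strata to $Z$ one at a time, in order of increasing dimension. Each union is closed in $X$ and contains the last stratum as an open subset, so the inductive hypothesis applies at each step.
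\end{proof}

The passage to duality is the formal argument of \cite[Proposition~3]{FMSS}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{t:duality}]
Let $\phi\colon\KT(X)\to R(T)$ be $R(T)$-linear. By Proposition~\ref{p:kunneth}, there are unique homomorphisms $\phi_Y\colon\KT(X\times Y)\to\KT(Y)$ with $\phi_Y(\xi\boxtimes\eta)=\phi(\xi)\eta$. For $g\colon Y\to X$ with graph $\gamma\colon Y\to X\times Y$, put $c^\phi=\phi_Y\circ\gamma_*$.

Both factors commute with proper pushforward and Gysin maps in the variable $Y$. For $\phi_Y$, this is because tensoring over $k$ commutes with higher direct images and with $\Tor$. For $\gamma_*$, it is because pushforward is functorial and a closed embedding does not change the $\Tor$ sheaves. So $c^\phi\in\opk(X)$. On $X\times X$ we have $p_*\phi_X=\phi\circ\pr_{1*}$, as one checks on external products. Taking $g=\id$ then gives $p_*c^\phi=\phi$.

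Conversely, let $c\in\opk(X)$. Then $c(\xi\boxtimes\eta)=c(\xi)\boxtimes\eta$. Indeed, by Lemma~\ref{l:finite} we may take $\eta=h_*[\OO_{Y'}]$, so that $\xi\boxtimes\eta=(\id\times h)_*\pr_1^*\xi$, and apply (A1) and (A2). Taking $Y$ to be a point shows that $\phi=p_*c$ is $R(T)$-linear. For general $Y$ we get $\pr_{2*}\,c=\phi_Y$ on $\KT(X\times Y)$. Hence, on $\KT(Y)$,
\[
 c=\pr_{2*}\,\gamma_*\,c=\pr_{2*}\,c\,\gamma_*=\phi_Y\gamma_*=c^\phi.\qedhere
\]
\end{proof}

\section{Perfect complexes on toric threefolds}\label{s:threefold}

In this section, sheaves and maps are not equivariant. Let $F_d\subseteq K_\circ(X)$ be generated by the sheaves with support of dimension at most $d$. The rule $[V]\mapsto[\OO_V]$ defines a surjection from the Chow group $A_d(X)$ to $F_d/F_{d-1}$ \cite[Example~15.1.5]{Fu2}. Orbit closures generate the Chow groups of a toric variety \cite[\S5.1]{Fu1}, so $F_d$ is generated by the structure sheaves of orbit closures of dimension at most $d$.

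We combine two known constructions: the line bundle of a Minkowski weight of codimension one \cite{FS}, and the rational curve of a relation among the rays \cite{Pa2}.

\begin{proof}[Proof of Theorem~\ref{t:threefold}]
For each $d$ and each homomorphism $w\colon A_d(X)\to\ZZ$, we find $P\in K^\circ(X)$ whose functional $\xi\mapsto p_*(P\cdot\xi)$ kills $F_{d-1}$ and induces $w$. This suffices, since subtracting such functionals for $d=0,1,2,3$ in turn reduces any homomorphism $K_\circ(X)\to\ZZ$ to zero.

For $d=0$, degree identifies $A_0(X)$ with $\ZZ$, and we take a multiple of $[\OO_X]$. For $d=3$, take a multiple of the structure sheaf of a point of $T$. This sheaf is perfect, and its support misses all the smaller orbit closures.

For $d=1$, take $P=[\OO_X(D)]-[\OO_X]$, where $D$ is a Cartier divisor of degree $w(V(\tau))$ on each invariant curve $V(\tau)$. To construct $D$, consider maximal cones $\sigma,\sigma'$ meeting in a wall $\tau$, and let $m_{\sigma\sigma'}$ be the generator of $\tau^\perp\cap M$ that is nonnegative on $\sigma'$. Going once around the ray of $v_i$, these generators are $\det(\bar v_\tau,\,\cdot\,)$, where $\bar v_\tau$ is the primitive generator of the image of $\tau$ in $N/\ZZ v_i\cong\ZZ^2$. Since $w$ kills the divisors of characters on $D_i$, we have $\sum w(V(\tau))\bar v_\tau=0$. So the vectors $w(V(\tau))m_{\sigma\sigma'}$ sum to zero around every ray. As the $2$-sphere is simply connected, there are $u_\sigma\in M$ with
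\[
 u_\sigma-u_{\sigma'}=w(V(\tau))\,m_{\sigma\sigma'}
\]
across every wall. They define a piecewise linear function, whose divisor has the required degrees \cite[Proposition~6.3.8]{CLS}.

For $d=2$, we have $A_2(X)=\ZZ^n/M$, so $w$ is the same as a relation $\sum w_iv_i=0$, where $w_i=w(D_i)$. A complete fan has a relation with all coefficients positive, so by linearity we may assume all $w_i>0$. Choose distinct $z_1,\dots,z_n\in k$. Regarding the $v_i$ as one-parameter subgroups of $T$, define $\nu\colon\PP^1\to X$ by
\[
 \nu(z)=\prod_i v_i(z-z_i)^{w_i}.
\]
The relation gives $\nu(\infty)\in T$, and $\chi^u\circ\nu$ has order $w_i\langle u,v_i\rangle$ at $z_i$. So the image of $\nu$ lies in the union of the orbits of codimension at most one, which is smooth and open, and $\nu^*D_i=w_i[z_i]$. Therefore $P=R\nu_*\OO_{\PP^1}$ is perfect on $X$. Its functional kills $F_1$, because its support misses the invariant curves and points. By the projection formula, it takes the value $w_i$ on $[\OO_{D_i}]$.
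\end{proof}

\begin{thebibliography}{CCKR}

\bibitem[AGP]{AGP} D.~Anderson, R.~Gonzales, and S.~Payne, ``Equivariant Grothendieck--Riemann--Roch and localization in operational $K$-theory,'' with an appendix by G.~Vezzosi, arXiv:1907.00076.

\bibitem[AP]{AP} D.~Anderson and S.~Payne, ``Operational $K$-theory,'' {\em Doc. Math.} {\bf 20} (2015), 357--399.

\bibitem[An]{An} T.~Annala, ``Oriented Borel--Moore homologies of toric varieties,'' {\em Ann. Inst. Fourier} {\bf 71} (2021), 2431--2470.

\bibitem[AB]{AB} M.~Atiyah and R.~Bott, ``The Yang--Mills equations over Riemann surfaces,'' {\em Philos. Trans. Roy. Soc. London Ser. A} {\bf 308} (1983), 523--615.

\bibitem[BV]{BV} M.~Brion and M.~Vergne, ``An equivariant Riemann--Roch theorem for complete, simplicial toric varieties,'' {\em J. Reine Angew. Math.} {\bf 482} (1997), 67--92.

\bibitem[CCKR]{CCKR} M.~Chan, E.~Clader, C.~Klivans, and D.~Ross, ``$K$-rings of smooth toric varieties via piecewise-exponential functions,'' arXiv:2507.13610.

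\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, {\em Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[Cox]{Cox} D.~Cox, ``The homogeneous coordinate ring of a toric variety,'' {\em J. Algebraic Geom.} {\bf 4} (1995), 17--50.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, {\em Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem[EM]{EM} D.~Edidin and Y.~More, ``Integration on Artin toric stacks and Euler characteristics,'' arXiv:1201.2104.

\bibitem[ER]{ER} D.~Edidin and R.~Richey, ``The Chow cohomology of affine toric varieties,'' arXiv:1904.08476.

\bibitem[Fu1]{Fu1} W.~Fulton, {\em Introduction to Toric Varieties}, Princeton Univ. Press, 1993.

\bibitem[Fu2]{Fu2} W.~Fulton, {\em Intersection Theory}, second edition, Springer, 1998.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, ``Categorical framework for the study of singular spaces,'' {\em Mem. Amer. Math. Soc.} {\bf 31} (1981), no.~243.

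\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels, ``Intersection theory on spherical varieties,'' {\em J. Algebraic Geom.} {\bf 4} (1995), 181--193.

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, ``Intersection theory on toric varieties,'' {\em Topology} {\bf 36} (1997), 335--353.

\bibitem[Gi]{Gi} H.~Gillet, ``Homological descent for the $K$-theory of coherent sheaves,'' Lecture Notes in Math. 1046, Springer, 1984, 80--103.

\bibitem[Go]{Go} R.~Gonzales, ``Localization in equivariant operational $K$-theory and the Chang--Skjelbred property,'' arXiv:1403.4412.

\bibitem[GK]{GK} J.~L.~Gonz\'alez and K.~Karu, ``Bivariant algebraic cobordism,'' arXiv:1301.4210.

\bibitem[Jo]{Jo} R.~Joshua, ``Algebraic $K$-theory and higher Chow groups of linear varieties,'' {\em Math. Proc. Cambridge Philos. Soc.} {\bf 130} (2001), 37--60.

\bibitem[Ki]{Ki} S.-i.~Kimura, ``Fractional intersection and bivariant theory,'' {\em Comm. Algebra} {\bf 20} (1992), 285--302.

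\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, {\em Champs alg\'ebriques}, Springer, 2000.

\bibitem[Pa1]{Pa1} S.~Payne, ``Equivariant Chow cohomology of toric varieties,'' {\em Math. Res. Lett.} {\bf 13} (2006), 29--41.

\bibitem[Pa2]{Pa2} S.~Payne, ``Stable base loci, movable curves, and small modifications, for toric varieties,'' {\em Math. Z.} {\bf 253} (2006), 421--431.

\bibitem[Qu]{Qu} D.~Quillen, ``Higher algebraic $K$-theory I,'' Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Th]{Th} R.~Thomason, ``Algebraic $K$-theory of group scheme actions,'' Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 539--563.

\bibitem[To]{To} B.~Totaro, ``Chow groups, Chow cohomology, and linear varieties,'' {\em Forum Math. Sigma} {\bf 2} (2014), e17.

\bibitem[VV]{VV} G.~Vezzosi and A.~Vistoli, ``Higher algebraic $K$-theory for actions of diagonalizable groups,'' {\em Invent. Math.} {\bf 153} (2003), 1--44.

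\end{thebibliography}
\end{document}
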